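\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Escape of Solitary Waves from Half-Solitons on Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-soliton of the nonlinear Schr\"odinger equation on a star graph with $N\ge3$ edges and Kirchhoff conditions, for all subcritical powers. Every solution with the same mass and lower energy leaves a fixed neighborhood of the half-soliton, and our bound on the exit time is sharp. If at least half of its components coincide, such a solution sends a concentrated wave, heavier than a whole soliton, to infinity. We also prove that every solution emanating from the half-soliton at $t=-\infty$ has this symmetry. It follows that sufficiently small energy-decreasing perturbations, symmetric or not, eject a wave beyond any prescribed distance.
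\end{abstract}

\maketitle

\section{Introduction}

The star graph is the basic model of a junction of thin waveguides; see \cite{KNP} for a review of the nonlinear Schr\"odinger (NLS) equation on graphs. Under Kirchhoff conditions, the star graph with $N\ge 3$ edges has no ground state, since minimizing sequences run away along an edge \cite{AST}. It does carry the half-soliton, a stationary state made of $N$ halves of a soliton. Adami, Cacciapuoti, Finco, and Noja \cite{ACFN1} found that this state is a saddle point of the energy at fixed mass in the cubic case with $N=3$.

Kairzhan and Pelinovsky \cite{KP1} showed, for the nonlinearity $|\Psi|^{2p}\Psi$ with $0<p<2$, that the second variation at the half-soliton is nonnegative and degenerate. Their main theorem states that the half-soliton is orbitally unstable for $p\in[\frac12,2)$. It is based on one particular solution of a normal form, and the restriction on $p$ comes from a cubic expansion of the action. They also predicted that the instability destroys the half-soliton and produces a solitary wave which escapes along an edge.

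Later works treated the shifted states, which exist for even $N$ \cite{KP2}, and vertices with a $\delta$ interaction \cite{K}. On balanced star graphs, a monotone momentum was found in \cite{KP2} and used by Kairzhan, Pelinovsky, and Goodman \cite{KPG} to prove a drift along the shifted states. Recently, Caliaro and Noja \cite{CN} proved that a slow soliton placed far from the vertex remains on its edge. All these results concern solutions while they are close to a soliton or a stationary state. To our knowledge, both the range $p<\frac12$ and the fate of the solution after it leaves the half-soliton have remained open.

In the present work we prove the instability for all $p\in(0,2)$ and all data below the energy of the half-soliton, and we prove the predicted escape in the sense made precise in Section 2. The escape is not a perturbative phenomenon, because the energy of the half-soliton exceeds the infimum by an amount of order one. We obtain it by combining a version of the momentum of \cite{KP2,KPG} with unique continuation. This requires a symmetry between the edges, but we show that the instability itself selects that symmetry. The study of threshold solutions is in the spirit of Duyckaerts and Merle \cite{DM}.

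Section 2 contains the statements. Section 3 constructs a Lyapunov function near the half-soliton. The escape is proven in Section 4, the selection of symmetry in Section 5, and the result on general perturbations in Section 6.

\section{Main results}

Let $\Gamma$ consist of $N\ge3$ copies of $\R^+$ joined at the origin. The space $H^1_\Gamma$ consists of $\Psi=(\psi_1,\dots,\psi_N)$ with $\psi_j\in H^1(\R^+)$ and $\psi_1(0)=\dots=\psi_N(0)$. For $H^2_\Gamma$ we require in addition $\psi_j\in H^2(\R^+)$ and $\sum_j\psi_j'(0)=0$. We write $\|\cdot\|$ for the $H^1$ norm and $\la u,v\ra={\rm Re}\int u\bar v$. Throughout, $p\in(0,2)$ and
\begin{equation}\label{nls}
i\Psi_t=-\Delta\Psi-f(\Psi),\qquad f(z)=(p+1)|z|^{2p}z .
\end{equation}
This equation is globally well posed in $H^1_\Gamma$ and conserves
\[
E(\Psi)=\|\Psi'\|_{L^2}^2-\|\Psi\|_{L^{2p+2}}^{2p+2},\qquad Q(\Psi)=\|\Psi\|_{L^2}^2,\qquad \Lambda=E+Q,
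\]
see \cite{ACFN2}. We use the same letters for the NLS equation on the line. Since $f$ is locally Lipschitz, differences of $H^1$-bounded solutions obey Gronwall's inequality in $L^2$. This has two standard consequences (cf.\ \cite{Caz}). First, data in $H^2_\Gamma$ give solutions in $C(\R,H^2_\Gamma)\cap C^1(\R,L^2)$. Second, by local compactness and uniqueness, the flow is weakly continuous in $H^1$, and weak limits of translates going to infinity along an edge solve the equation on the line.

Set $\phi(x)=\sech^{1/p}(px)$, $m=\int_\R\phi^2dx$, and $\kappa=\frac{2-p}{2+p}$. The soliton minimizes the energy at fixed mass on the line \cite[Chapter 8]{Caz}. By scaling,
\begin{equation}\label{line}
E(u)\ge-\kappa\,Q(u)\,\big(Q(u)/m\big)^{\frac{2p}{2-p}},\qquad u\in H^1(\R),
\end{equation}
and for $Q(u)=m$ equality holds only if $u=e^{i\theta}\phi(\cdot-s)$.

The half-soliton is $\Phi=(\phi,\dots,\phi)$, with $Q(\Phi)=Nm/2$ and $E(\Phi)=-\kappa Q(\Phi)$. For even $N$, the shifted states $(\phi(x-s\sigma_j))_j$, where $s\in\R$, $\sigma_j=\pm1$, and $\sum\sigma_j=0$, are stationary and have the same mass and energy. Let $\mathcal S$ be the set of phase rotations of $\Phi$ and of the shifted states. We put
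\[
\dist(\Psi)=\inf_{\theta\in\R}\|\Psi-e^{i\theta}\Phi\|,\qquad \Sigma=\{\Psi\in H^1_\Gamma:\ Q(\Psi)=Q(\Phi)\}.
\]
Working on $\Sigma$ is only a normalization, in view of the scaling symmetry
\begin{equation}\label{scaling}
\Psi(t,x)\mapsto\mu^{1/p}\Psi(\mu^2t,\mu x).
\end{equation}
For $e_*=(N-1,-1,\dots,-1)$, let $\Psi_0^\delta\in\Sigma$ be the positive multiple of $\Phi-\delta e_*\phi'$.

\begin{theorem}\label{T1}
There exist $\epsilon_0,C>0$ such that, for every $\Psi_0\in\Sigma$ with $d:=E(\Phi)-E(\Psi_0)>0$, any time interval on which $\dist(\Psi(t))\le\epsilon_0$ has length at most $Cd^{-1/6}$. For $\Psi_0=\Psi_0^\delta$ with small $\delta>0$, we have $d\asymp\delta^3$, and the first time at which $\dist(\Psi(t))=\epsilon_0$ is comparable to $\delta^{-1/2}$. In particular, the half-soliton is orbitally unstable for every $p\in(0,2)$, and the exponent $1/6$ is optimal.
\end{theorem}

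For $1\le K\le N/2$, the space $X_K=\{\Psi\in H^1_\Gamma:\psi_{K+1}=\dots=\psi_N\}$ is invariant under the flow. On it we define the momentum
\[
P(\Psi)=\sum_{j=1}^N\omega_j\,{\rm Im}\int_0^\infty\bar\psi_j\psi_j'\,dx,\qquad
\omega_j=\begin{cases}1,&j\le K,\\-\frac{K}{N-K},&j>K,\end{cases}
\]
and $P_+=\max(P,0)$. By a \emph{solitary wave} we mean a nonzero $H^1$ solution of the NLS equation on the line whose orbit is precompact in $L^2(\R)$ up to translations.

\begin{theorem}\label{T2}
For every $d>0$ there exist $\ell>0$ and $m'>m$ with the following property. Let $\Psi_0\in\Sigma\cap X_K$ satisfy
\begin{equation}\label{below}
E(\Psi_0)\le E(\Phi)+\frac{P_+(\Psi_0)^2}{Q(\Phi)}-d .
\end{equation}
Then there are $j(t)\le K$ and $y(t)$, with $y(t)\to\infty$ as $t\to+\infty$, such that
\begin{equation}\label{window}
\int_{y(t)}^{y(t)+\ell}|\psi_{j(t)}(t,x)|^2dx\ge m'\quad\text{for all large }t.
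\end{equation}
Moreover, there are $j\le K$, $t_n,y_n\to\infty$, and a solitary wave $u$ with $Q(u)>m$ such that $\psi_j(t_n+t,y_n+x)\to u(t,x)$ locally uniformly.
\end{theorem}

\begin{remark}
The theorem applies with $K=1$ to $\Psi_0^\delta$ for every small $\delta>0$. The wave then escapes along the first edge, and for $N=3$ it carries more than two thirds of the mass.
\end{remark}

No symmetry is assumed in the next two theorems.

\begin{theorem}\label{T3}
Let $\Psi_0\in\Sigma\setminus\mathcal S$ satisfy $E(\Psi_0)\le E(\Phi)$, and suppose that $\dist(\Psi(t))\le\epsilon_0$ for all $t\le0$. Then $E(\Psi_0)=E(\Phi)$, and one of the following holds as $t\to-\infty$:
\begin{itemize}
\item[(i)] $\dist(\Psi(t))\asymp t^{-2}$, and more than $N/2$ components of $\Psi$ coincide;
\item[(ii)] $N$ is even, $e^{-it}\Psi(t)$ converges exponentially to a phase rotation of a shifted state with $s\ne0$, and $N/2$ components of $\Psi$ coincide.
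\end{itemize}
In both cases, after relabeling the edges, the conclusions of Theorem \ref{T2} hold as $t\to+\infty$.
\end{theorem}

\begin{theorem}\label{T4}
There exist $\epsilon_1\in(0,\epsilon_0)$ and $\ell>0$ such that for every $R>0$ there is $\delta>0$ with the following property. Let $\Psi_0\in\Sigma$ and $\dist(\Psi_0)\le\delta$. If $N$ is even, assume also that $E(\Psi_0)\le E(\Phi)$. Then either $\dist(\Psi(t))<\epsilon_1$ for all $t\ge0$, or
\[
\int_y^{y+\ell}|\psi_j(t,x)|^2dx>m\quad\text{for some } t>0,\ y\ge R,\ \text{and } j .
\]
The first alternative never occurs if $E(\Psi_0)<E(\Phi)$.
\end{theorem}

\begin{corollary}\label{C}
There is a solution in $\Sigma\cap X_1$ with $\dist(\Psi(t))\asymp t^{-2}$ as $t\to-\infty$ which satisfies \eqref{window} on the first edge as $t\to+\infty$.
\end{corollary}

\begin{remark}
We do not show that $u$ in Theorem \ref{T2} has the exact $\sech$ profile, that $y(t)$ grows linearly, or that no mass remains at the vertex. For nonsymmetric data, Theorem \ref{T4} follows the wave up to the distance $R$ and not for all times.
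\end{remark}

\section{Proof of Theorem \ref{T1}}

\subsection{Step 1: Linear and pointwise estimates}

We regard $f$ as a map of $\R^2$, so that $f'(z)$ is a symmetric matrix, and set
\begin{gather*}
L=-\Delta+1-f'(\Phi),\qquad \mathcal N(V)=f(\Phi+V)-f(\Phi)-f'(\Phi)V,\\
T(V)=\mathcal N'(V)=f'(\Phi+V)-f'(\Phi).
\end{gather*}
Let $\Pi_0$ be the orthogonal projection of $\R^N$ onto $\R_0^N=\{a:\sum a_j=0\}$. For $a\in\R^N$ and a function $g$ on $\R^+$, write $ag=(a_1g,\dots,a_Ng)$. With $\Phi_1=\frac1{2p}\Phi+\frac12x\Phi'$ and $e\in\R^N_0$, we have $\la\Phi,\Phi_1\ra>0$ and
\begin{equation}\label{chain}
L(i\Phi)=0,\quad L\Phi_1=-\Phi,\quad L(e\phi')=0,\quad L(ie\,x\phi)=-2ie\phi'.
\end{equation}
Two facts are taken from \cite[Sections 3 and 5.2]{KP1}, where they are proven for all $p\in(0,2)$. The kernel of $L$ is spanned by $i\Phi$ and the vectors $e\phi'$. The form $\la L\xi,\xi\ra$ is coercive in $H^1_\Gamma$ on the orthogonal complement of $\Phi$, $i\Phi_1$, and the vectors $e\,x\phi$. Therefore
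\begin{equation}\label{coer}
\la L\xi,\xi\ra\ge c\|\xi\|^2-C\la\xi,\Phi\ra^2\quad\text{if }\xi\perp i\Phi_1,\ \xi\perp e\,x\phi\ \ (e\in\R_0^N).
\end{equation}

Let $\gamma=\min(p,\frac12)$. For $0<|z|\le2$ and $|v|\le2$,
\begin{equation}\label{pt}
\begin{aligned}
|f'(z+v)-f'(z)|&\lesssim\min\{|v|^{2\gamma},\,|z|^{\gamma-1}|v|\},\\
|f'(z+v)-f'(z)-f''(z)v|&\lesssim|z|^{\gamma-2}|v|^2 .
\end{aligned}
\end{equation}
This follows from Taylor's formula if $|v|\le|z|/2$, and from homogeneity of each term otherwise. The negative powers of $z=\phi$ will be absorbed by the test functions, since $|\phi'|\le\phi$. This is why no lower bound on $p$ is needed. Indeed, let $V=-a\phi'+\eta$ be small in $H^1$. Since $\int_0^\infty\phi^{2p-1}(\phi')^3dx=-\frac{p}{2(p+1)(2p+1)}$, the bounds \eqref{pt} give
\begin{equation}\label{Test}
\begin{gathered}
\|T(V)\|_{L^\infty}\lesssim\|V\|^{2\gamma},\qquad\|\la x\ra\phi\,T(V)\|_{L^2}\lesssim\|V\|,\\
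\la T(V)_j\phi',\phi'\ra=p^2a_j+O(\|\eta\|+\|V\|^2).
\end{gathered}
\end{equation}

\subsection{Step 2: Reduced equations}

For $\Psi\in\Sigma$ with $\dist(\Psi)\le\epsilon_0$, write $\Psi=e^{i\theta}(\Phi+V)$ with $\theta=\arg\int_\Gamma\Psi\Phi_1dx$. Then $V\perp i\Phi_1$, $\|V\|\asymp\dist(\Psi)$, and $2\la V,\Phi\ra=-\|V\|^2_{L^2}$. Define
\[
a=\tfrac4m\Pi_0\big(\la v_j,x\phi\ra\big)_j,\qquad b=-\tfrac8m\Pi_0\big(\la v_j,i\phi'\ra\big)_j,\qquad\eta=V+a\phi' .
\]
Since $\int_0^\infty x\phi\phi'dx=-m/4$, the bound \eqref{coer} applies to $\eta$.

The cone $\mathcal C=\{a\in\R_0^N:a_1^2=\dots=a_N^2\}$ is $\{0\}$ for odd $N$ and a finite union of lines for even $N$. A shifted state has $a=(s+O(s^2))\sigma$. Hence every small $a^*\in\mathcal C$ corresponds to a real state $\Phi+V^*\in\mathcal S$, with $V^*=-a^*\phi'+\eta^*$ and $\|\eta^*\|\lesssim|a^*|^2$. We take for $a^*$ a point of $\mathcal C$ nearest to $a$, and set
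\[
r=|a|,\qquad\alpha=a-a^*,\qquad\rho=|\alpha|\le r,\qquad\nu=4p^2/m .
\]
Since $(a_j^*)^2$ does not depend on $j$,
\begin{equation}\label{cubic}
\sum_ja_j^3=\sum_j(3a_j^*+\alpha_j)\alpha_j^2=O(r\rho^2).
\end{equation}

\begin{lemma}\label{Lred}
Let $\epsilon_0$ be small and $d=E(\Phi)-E(\Psi)\ge0$. Then $\|V\|\asymp r$, $\|\eta\|\lesssim r^{3/2}$, $\|V-V^*\|\lesssim\rho$, and
\begin{equation}\label{en}
d+|b|^2\lesssim r\rho^2,\qquad\sum_ja_j^3\ge-Cr^{3/2}\rho^2 .
\end{equation}
Along the flow, $|\dot\theta-1|\lesssim r\rho$ and
\begin{equation}\label{ode}
\dot a=b+O(r\rho),\qquad\dot b_j=\nu\big(a_j^2-r^2/N\big)+O(r^{3/2}\rho).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\eta-\eta^*$, $Y=V-V^*=-\alpha\phi'+\xi$, and $V_s=V^*+sY$. Since $\Phi+V^*$ is a critical point of $\Lambda$ at the level $\Lambda(\Phi)$,
\begin{equation}\label{taylor}
-d=\la L\xi,\xi\ra-2\int_0^1(1-s)\la T(V_s)Y,Y\ra\,ds .
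\end{equation}
The mass constraint gives $|\la\xi,\Phi\ra|\lesssim(\|V\|+\|V^*\|)\|Y\|$. Both relations also hold with $a^*$ replaced by $0$. In that case \eqref{coer} and \eqref{Test} yield
\[
\|\eta\|^2\lesssim\|V\|^4+\|V\|(r^2+r\|\eta\|)+\|V\|^{2\gamma}\|\eta\|^2 ,
\]
so $\|\eta\|\lesssim r^{3/2}$ and $\|V\|\asymp r$. For the nearest point $a^*$, it now follows from \eqref{Test} that
\[
\la T(V_s)Y,Y\ra=p^2\sum_j(a_j^*+s\alpha_j)\alpha_j^2+O\big(r^{3/2}\rho^2+r\rho\|\xi\|+r^{2\gamma}\|\xi\|^2\big).
\]
By \eqref{coer}, \eqref{cubic}, and \eqref{taylor},
\[
d+c\|\xi\|^2\le\frac{p^2}{3}\sum_ja_j^3+Cr^{3/2}\rho^2\lesssim r\rho^2 .
\]
As $|b|\lesssim\|\xi\|$, this proves \eqref{en} and $\|Y\|\lesssim\rho$.

The equation for $V$ is $iV_t=LV-\mathcal N(V)+(\dot\theta-1)(\Phi+V)$. The condition $V\perp i\Phi_1$ gives
\[
\dot\theta-1=\Theta(V):=\frac{\la\mathcal N(V),\Phi_1\ra-\frac12\|V\|_{L^2}^2}{\la\Phi+V,\Phi_1\ra}.
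\]
With $F=\mathcal N(V)-\Theta(V)V$, we obtain from \eqref{chain}
\[
\dot a=b+\tfrac4m\Pi_0\big(\la iF_j,x\phi\ra\big)_j,\qquad\dot b=-\tfrac8m\Pi_0\big(\la F_j,\phi'\ra\big)_j .
\]
Both right-hand sides and $\Theta$ vanish at the stationary state $V^*$, so we may subtract their values there. We have $\mathcal N(V)-\mathcal N(V^*)=\int_0^1T(V_s)Y\,ds$. Hence \eqref{Test} gives $\Theta(V)=O(r\rho)$, $\dot a-b=O(r\rho)$, and
\[
\dot b=\frac{8p^2}{m}\,\Pi_0\Big(\int_0^1(a_j^*+s\alpha_j)\alpha_j\,ds\Big)_j+O(r^{3/2}\rho).
\]
The integral equals $\frac12(a_j^2-(a_j^*)^2)$, and \eqref{ode} follows.
\end{proof}

The leading part of \eqref{ode} is the normal form of \cite{KP1} in symmetric coordinates. The errors vanish on $\mathcal C$, which is essential for even $N$.

\subsection{Step 3: A Lyapunov function}

Let $M=\max_ja_j$, which is approximately the position of the outermost peak.

\begin{lemma}\label{Lalg}
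There is $c>0$ such that $a\in\R_0^N$ and $\sum a_j^3\ge-c\,r\rho^2$ imply $M^2-r^2/N\ge c\,r\rho$.
\end{lemma}

\begin{proof}
The claim is trivial for $\rho=0$. If it fails, there is a convergent sequence with $r=1$, $\rho>0$, $\sum a_j^3\ge-o(\rho^2)$, and $M^2-1/N\le o(\rho)$. Since $\sum a_j=0$,
\[
0\le\sum_j(M-a_j)(M+a_j)^2=NM(M^2-1/N)-\sum_ja_j^3\le o(\rho).
\]
Thus the limit is a unit vector in $\mathcal C$, which is impossible for odd $N$. For even $N$ we get $\rho\to0$ and $a^*=s\sigma$ with $s\to N^{-1/2}$. On the set $\{j:\sigma_j=1\}$ we have $M-a_j=o(\rho)$. Since $\alpha\perp\sigma$, the $\alpha_j$ sum to zero over this set, so they are $o(\rho)$ there. Now \eqref{cubic} gives $\sum a_j^3=-(3s+o(1))\rho^2$, a contradiction.
\end{proof}

\begin{lemma}\label{LG}
For a large constant $D$ and small $\epsilon_0$, the function
\[
G=\max_j\big[b_j-Dr^{1/2}(M-a_j)\big]
\]
satisfies, along any solution outside $\mathcal S$ to which Lemma \ref{Lred} applies,
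\begin{equation}\label{G}
|G|\le|b|\lesssim r^{1/2}\rho,\qquad|\dot a|\lesssim r^{1/2}\rho,\qquad\dot G\gtrsim r\rho\gtrsim(d+G^2)^{2/3}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Outside $\mathcal S$ we have $r\ge\rho>0$, so $G$ and $M$ are locally Lipschitz in $t$. Fix a time at which both are differentiable. Let $j$ attain $G$, let $k$ attain $M$, and put $g=M-a_j\ge0$. The derivatives of $G$ and $M$ equal those of the active branches. Also $b_k\le G\le b_j$ and $b_j-b_k\ge Dr^{1/2}g$. The first two bounds in \eqref{G} now follow from Lemma \ref{Lred}. Since $a_j^2\ge M^2-2rg$ and $|\dot r|\lesssim r^{3/2}$, Lemmas \ref{Lred} and \ref{Lalg} give
\begin{align*}
\dot G&=\dot b_j+Dr^{1/2}(\dot a_j-\dot a_k)-\tfrac12Dr^{-1/2}\dot r\,g\\
&\ge\nu c\,r\rho+(D^2-CD-2\nu)\,rg-C(1+D)r^{3/2}\rho .
\end{align*}
We choose $D$ large and then $\epsilon_0$ small. Finally, $r\rho\ge(r\rho^2)^{2/3}\gtrsim(d+G^2)^{2/3}$.
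\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{G}, the length of the interval is at most
\[
C\int_\R(d+G^2)^{-2/3}dG=C'd^{-1/6}.
\]
For $\Psi_0^\delta$ we have $a=\delta e_*+O(\delta^3)$ and $\|\eta\|=O(\delta^2)$. Formula \eqref{taylor} with $a^*=0$ and \eqref{Test} give
\[
d=\tfrac{1}{3}p^2N(N-1)(N-2)\,\delta^3+O(\delta^4).
\]
So the exit time is $O(\delta^{-1/2})$. The matching lower bound follows from $|\frac{d}{dt}r^{-1/2}|\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Call a pair of edges $(j,k)$ \emph{admissible} if $K<N/2$, or if $K=N/2$ and $j,k\le K$. Say that $\Psi\in X_K$ is of \emph{line type} if $\psi_j=\psi_k$ for all admissible pairs. Joining the first and last edges then gives $u\in H^1(\R)$ with $Q(\Psi)=\frac N2Q(u)$ and $E(\Psi)=\frac N2E(u)$. By \eqref{line}, a function of line type with $Q(\Psi)\le Q(\Phi)$ satisfies
\begin{equation}\label{linetype}
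E(\Psi)\ge-\kappa Q(\Psi),\qquad\|\psi_j\|_{L^2}^2\le m\ \text{ for all }j .
\end{equation}

\subsection{Step 1: Momentum and unique continuation}

\begin{lemma}\label{LP}
The momentum $P$ is nondecreasing along solutions in $X_K$. If $\Psi_n$ are solutions in $X_K$ such that $\Psi_n(0)\rightharpoonup\Xi$ in $H^1_\Gamma$ and $P(\Psi_n(1))-P(\Psi_n(-1))\to0$, then $\Xi$ is of line type.
\end{lemma}

\begin{proof}
Since $\sum\omega_j=0$, the bilinear form defining $P$ is symmetric on $H^1_\Gamma$. For an $H^2_\Gamma$ solution, let $z_j=\psi_j'(t,0)$. Then
\[
\dot P=2\sum_j\omega_j{\rm Im}\int_0^\infty\overline{\partial_t\psi_j}\,\psi_j'\,dx=\sum_j\omega_j\big(|z_j|^2+|\psi_j(t,0)|^{2p+2}\big)=\sum_j\omega_j|z_j|^2 .
\]
Let $\hat z$ be the mean of $z_1,\dots,z_K$. The Kirchhoff condition reads $(N-K)z_N=-K\hat z$, so
\[
\dot P=\sum_{j\le K}|z_j-\hat z|^2+K\Big(1-\frac{K^2}{(N-K)^2}\Big)|\hat z|^2\gtrsim|z_j-z_k|^2
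\]
for every admissible pair $(j,k)$. Extend $w=\psi_j-\psi_k$ and $h=f(\psi_j)-f(\psi_k)$ by zero to $x<0$, and let $\mathcal P=i\partial_t+\partial_x^2$. As $w(t,0)=0$, we have $\mathcal Pw+h=(z_j-z_k)\delta_{x=0}$. Hence, for $g\in C_c^\infty((-1,1)\times\R)$,
\[
\Big|\iint\big(w\,\overline{\mathcal Pg}+h\bar g\big)\,dx\,dt\Big|\le C_g\big[P(\Psi(1))-P(\Psi(-1))\big]^{1/2}.
\]
This bound and the monotonicity extend to $H^1_\Gamma$ solutions by density. By weak continuity of the flow, the function $w$ built from the solution with datum $\Xi$ satisfies $|\mathcal Pw|\le C|w|$ on $(-1,1)\times\R$, and it vanishes for $x<0$.

We show that $w(0,\cdot)=0$ by a Carleman estimate of the type used in \cite{EKPV}. Fix $R>2$ and let $W=\frac12(x-R)^2-2R^2t^2$. The symmetric and antisymmetric parts of $e^{sW}\mathcal Pe^{-sW}$ are
\[
S_1=\mathcal P+s^2(x-R)^2,\qquad S_2=-2s(x-R)\partial_x-s+4isR^2t .
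\]
Their commutator is $[S_1,S_2]=-4s\partial_x^2+4s^3(x-R)^2-4sR^2$. Therefore, for large $s$ and $g\in C_c^\infty(\{x<R-1\})$,
\[
s^{3/2}\|e^{sW}g\|_{L^2}\le\|e^{sW}\mathcal Pg\|_{L^2}.
\]
By mollification we may take $g=\chi w$, where $\chi\in C_c^\infty((-1,1)\times(-2,R-1))$ equals one on $[-\frac12,\frac12]\times[-1,R-2]$. The term $\chi\mathcal Pw$ is absorbed on the left. The term $[\mathcal P,\chi]w\in L^2$ is supported in $\{W\le2\}$. Letting $s\to\infty$, we get $\chi w=0$ on $\{W>2\}$. Thus $w(0,x)=0$ for $x<R-2$, and $R$ is arbitrary.
\end{proof}

\subsection{Step 2: Concentration away from the vertex}

We use the profile decomposition in the following form \cite{HK}. A bounded sequence $u_n$ in $H^1(\R)$ has a subsequence and at most countably many profiles $u^l$, which are weak limits of translates of $u_n$, such that
\begin{gather*}
\sum_l\|u^l\|_{L^2}^2\le\liminf\|u_n\|_{L^2}^2,\qquad\sum_l\|(u^l)'\|_{L^2}^2\le\liminf\|u_n'\|_{L^2}^2,\\
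\sum_l\|u^l\|_{L^{2p+2}}^{2p+2}=\lim\|u_n\|_{L^{2p+2}}^{2p+2}.
\end{gather*}
The same holds in $H^1_\Gamma$, where one profile is the weak limit on $\Gamma$ and the others come from translations to infinity along the edges. To see this, subtract the weak limit, cut the remainder off at the vertex, where it tends to zero, and apply the statement on each edge.

Let $\lambda=\kappa+d/Q(\Phi)$ and $H=E+\lambda Q$. If $H(u_n)\le0$ and $\inf Q(u_n)>0$, then $u_n$ does not tend to zero in $L^{2p+2}$, and the values of $H$ on the profiles have a nonpositive sum. Hence
\begin{equation}\label{prof}
\text{some nonzero profile satisfies } H\le0 .
\end{equation}
By \eqref{line}, a nonzero $u\in H^1(\R)$ with $H(u)\le0$ has
\[
Q(u)\ge m_\lambda:=m(\lambda/\kappa)^{\frac{2-p}{2p}}>m .
\]

\begin{proof}[Proof of Theorem \ref{T2}]
Since $P$ is monotone and bounded, Lemma \ref{LP} shows that
\begin{equation}\label{sym}
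\psi_j(t)-\psi_k(t)\to0\ \text{ locally uniformly as }t\to+\infty\ \text{ for all admissible }(j,k).
\end{equation}
Let $c_0=P_+(\Psi_0)/Q(\Phi)$ and $\tilde\psi_j=e^{-ic_0\omega_jx}\psi_j$. For $t\ge0$, we obtain from \eqref{below} and $|\omega_j|\le1$ that
\[
E(\tilde\Psi(t))\le E(\Psi_0)-2c_0P(\Psi(t))+c_0^2Q(\Phi)\le E(\Phi)-d .
\]
Thus $H(\tilde\Psi(t))\le0$, and $\tilde\Psi(t)$ is bounded in $H^1_\Gamma$ by a constant depending only on $N$ and $p$.

Consider a sequence $\tilde\Psi_n(t_n)\rightharpoonup\Xi$, possibly taken from different solutions, such that $|\Xi|$ is of line type. By \eqref{linetype}, $H(\Xi)\ge H(|\Xi|)>0$ unless $\Xi=0$. So the profile in \eqref{prof} comes from translations to infinity, and its mass is at least $m_\lambda$. It lies on an edge $j\le K$, because each of the other edges carries mass at most $Q(\Phi)/(N-K)\le m$.

Put $m'=(m+m_\lambda)/2$. We claim that for some $\ell$, every solution satisfying \eqref{below} has, at every large time, an interval of length $\ell$ on one edge with mass at least $m'$. Otherwise, for each $n$ there is a solution $\Psi_n$ with no such interval of length $n$ at some arbitrarily large times. Choose one of these times $t_n$ so that the differences in \eqref{sym} are at most $1/n$ on $[0,n]$. The preceding paragraph gives a profile of mass at least $m_\lambda>m'$, a contradiction. The intervals lie on edges $j\le K$. They tend to infinity, since by \eqref{sym} and \eqref{linetype} no weak limit of $\Psi(t)$ has mass greater than $m$ on one edge. This proves \eqref{window}.

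For the last assertion we select a minimal element, as in \cite{KM}. Let $\Omega\subset H^1(\R)$ be the bounded set of all locally uniform limits of $\psi_j(t_n,y_n+\cdot)$ with $j\le K$ and $t_n,y_n\to\infty$. It is closed under translations, weak limits, and the NLS flow on the line. Let
\[
\Omega_0=\{u\in\Omega\setminus\{0\}:\ H(e^{-ic_0x}u)\le0\}.
\]
We have shown that $\Omega_0$ is not empty. It is invariant under the flow, which conserves mass, energy, and momentum on the line. By \eqref{prof}, every sequence in $\Omega_0$ has a subsequence whose translates converge weakly to an element of $\Omega_0$. Hence $Q$ attains its minimum on $\Omega_0$ at some $u_0$, and $Q(u_0)\ge m_\lambda$. Let $u$ be the solution with datum $u_0$, and apply the same observation to any sequence $u(s_n)$. By minimality no mass is lost in the limit, so the convergence is strong in $L^2$. Thus $u$ is the required solitary wave.
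\end{proof}

\section{Proof of Theorem \ref{T3}}

Theorem \ref{T1} gives $E(\Psi_0)=E(\Phi)$. We first find the behavior of $\Psi$ as $t\to-\infty$, and then show that suitable differences $\psi_j-\psi_k$ vanish.

\subsection{Step 1: Convergence backward in time}

By \eqref{G}, the function $G$ is bounded and strictly increasing on $(-\infty,0]$, and $\dot G\gtrsim|G|^{4/3}$. Hence $0<G\lesssim|t|^{-3}$. Also $|\frac d{dt}r^{3/2}|\lesssim r\rho\lesssim\dot G$, so $r$ has a limit $r_\infty$ and $|r^{3/2}-r_\infty^{3/2}|\lesssim G$. From now on, $-t$ is large.

Suppose that $r_\infty>0$. Then $\dot G\gtrsim G$ and $|\dot a|\lesssim\rho\lesssim\dot G$. Thus $G$ decays exponentially, $\rho$ is integrable, and $a$ converges exponentially to a point of $\mathcal C\setminus\{0\}$. In particular, $N$ is even. By Lemma \ref{Lred}, there are $\theta_0$, $c>0$, and a shifted state $S\ne\Phi$ such that
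\begin{equation}\label{expo}
\|e^{-i(t+\theta_0)}\Psi(t)-S\|\lesssim e^{ct}.
\end{equation}

Suppose that $r_\infty=0$. Then $r\lesssim t^{-2}$, and $|\frac d{dt}r^{-1/2}|\lesssim1$ gives $r\asymp t^{-2}$. We rescale as in the study of collisions in celestial mechanics \cite{McG}, and set $\tau=\log|t|$, $y=t^2a$, and $q=2y+t^3b$. These vectors are bounded, and \eqref{ode} becomes
\[
y_\tau=q+O(e^{-\tau}),\qquad q_\tau=5q-6y+\nu\Pi_0(y_j^2)_j+O(e^{-\tau}).
\]
It follows that
\[
\frac{d}{d\tau}\Big(\frac12|q|^2+3|y|^2-\frac\nu3\sum_jy_j^3\Big)=5|q|^2+O(e^{-\tau}).
\]
So $q$ is square integrable, and $q\to0$ since $q_\tau$ is bounded. Integrating the equation for $q$ over unit intervals, we see that every limit point of $y$ is a nonzero solution of $\nu(y_j^2-|y|^2/N)=6y_j$, $1\le j\le N$. Its entries take two values $y_+>0>y_-$ with $y_++y_-=6/\nu$. If $y_+$ occurs $K$ times, then $Ky_++(N-K)y_-=0$. Hence $K<N/2$, and $K$ determines $y_\pm$. The limit set is finite and connected, so $y$ converges to one such vector $y^\infty$.

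Since $\dot\theta-1=O(t^{-4})$, we can choose $\theta_0$ and redefine $V$ so that
\begin{equation}\label{alg}
V:=e^{-i(t+\theta_0)}\Psi-\Phi=-t^{-2}y^\infty\phi'+o(t^{-2})\quad\text{in }H^1_\Gamma .
\end{equation}
It solves $V_t=\mathcal F(V):=\mathcal LV+i\mathcal N(V)$, where $\mathcal L=-iL$.

\subsection{Step 2: A pointwise bound}

For small $p$, the bound $\|T(V)\|_{L^\infty}\lesssim|t|^{-4\gamma}$ from \eqref{Test} is not integrable in time. The following lemma improves it.

\begin{lemma}\label{Lpoint}
In the case \eqref{alg}, for every $k\ge4$ there is $n$ such that
\[
|v_j(t,x)|\lesssim t^{-2}\la x\ra^n\phi(x)+|t|^{-2k-1},\qquad 1\le j\le N .
\]
\end{lemma}

\begin{proof}
We construct a polynomial approximation of a center manifold and compare $V$ with it.

Let $Z$ be the real span of $i\Phi$, $\Phi_1$, $e\phi'$, and $ie\,x\phi$ for $e\in\R_0^N$. The form $\la i\cdot,\cdot\ra$ is nondegenerate on $Z$. Let $\Pi$ be the projection onto $Z$ along its complement for this form. By \eqref{chain}, $\Pi$ commutes with $\mathcal L$, and $\mathcal L^2=0$ on $Z$. On $\ker\Pi$, the operator $L$ is coercive by \eqref{coer}, and $\mathcal L$ is invertible by the Fredholm alternative.

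Let $\mathcal Y$ be the space of $g\in H^1_\Gamma$ with $|g|+|g'|\lesssim\la x\ra^n\phi$ for some $n$. Then $Z\subset\mathcal Y$, and $\mathcal L^{-1}$ preserves $\mathcal Y\cap\ker\Pi$. Indeed, $\mathcal Lh=g$ means $-h''+h=f'(\phi)h+ig$ on each edge. Each application of the Green function of $-\partial_x^2+1$ improves the decay rate of $h$ by $2p$, until the rate $1$ is reached up to powers of $\la x\ra$.

We look for $A(\zeta)=\zeta+h(\zeta)$, $\zeta\in Z$, where $h=h_2+\dots+h_k$ and $h_l$ is a homogeneous polynomial of degree $l$ with coefficients in $\mathcal Y\cap H^2_\Gamma\cap\ker\Pi$. With $(\mathcal Dh)(\zeta)=h'(\zeta)\mathcal L\zeta$, the residual is
\[
\mathcal R(\zeta):=\mathcal F(A)-A'(\zeta)\Pi\mathcal F(A)=\mathcal Lh-\mathcal Dh+[I-\Pi-h'(\zeta)\Pi]\,i\mathcal N(A).
\]
Write $f(\phi+A)=\phi^{2p+1}f(1+A/\phi)$. Since $2p<k$, the remainder in the Taylor formula of order $k$ for $f(1+u)$ is $O(|u|^{k+1})$ for all $u\in\mathbb C$, and its derivative is $O(|u|^k)$. Hence $\mathcal N(A(\zeta))$ is a polynomial in $\zeta$ with coefficients in $\mathcal Y$, starting at degree two, up to an error $O(|\zeta|^{k+1})$ in $H^1_\Gamma$. The terms of degree $l$ in $\mathcal R$ vanish if $\mathcal Lh_l-\mathcal Dh_l=g_l$, where $g_l$ has coefficients in $\mathcal Y\cap\ker\Pi$ and depends only on $h_2,\dots,h_{l-1}$. As $\mathcal D^{l+1}g_l=0$, a solution is
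\[
h_l=\sum_{s=0}^l\mathcal L^{-s-1}\mathcal D^sg_l .
\]
With this choice, $\mathcal R(\zeta)\in H^1_\Gamma$ and $\|\mathcal R(\zeta)\|\lesssim|\zeta|^{k+1}$.

Now let $\zeta=\Pi V(t)$, $A=A(\zeta)$, and $\xi=V-A\in\ker\Pi$. Since $\dot\zeta=\Pi\mathcal F(V)$, we have $|A|+|\dot A|\lesssim t^{-2}\la x\ra^n\phi$ and $\|\xi\|\lesssim t^{-2}$. By \eqref{Test}, the error
\[
\mathcal E:=\dot A-\mathcal F(A)=A'(\zeta)\Pi\,i[\mathcal N(V)-\mathcal N(A)]-\mathcal R(\zeta)
\]
satisfies $\|\mathcal E\|\lesssim t^{-2}\|\xi\|+|t|^{-2k-2}$. Consider
\[
B=\Lambda(\Phi+V)-\Lambda(\Phi+A)-2\la i\mathcal F(A),\xi\ra .
\]
Since $\Lambda'(\Phi+A)=2i\mathcal F(A)$, coercivity gives $B\asymp\|\xi\|^2$. The function $\mathcal F(A)$ is continuous in $t$ with values in $H^1_\Gamma$ and $C^1$ with values in $L^2$, so $B$ is $C^1$. Conservation of $\Lambda(\Phi+V)$ yields
\[
\tfrac12\dot B=-\la\dot A,\mathcal N(V)-\mathcal N(A)-T(A)\xi\ra-\la\mathcal E,i\mathcal F(V)-i\mathcal F(A)\ra .
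\]
The last term is $O(\|\mathcal E\|\,\|\xi\|)$. In the first term, the region $|A|\le\phi/2$ contributes $O(t^{-2}\|\xi\|^2)$ by \eqref{pt}. In the remaining region $\la x\ra^n\gtrsim t^2$, so the $L^2$ norm of $\dot A$ there is $O(|t|^{-2k-2})$. Altogether,
\[
|\dot B|\lesssim t^{-2}B+|t|^{-2k-2}B^{1/2}.
\]
As $B\to0$ at $-\infty$, Gronwall's inequality gives $\|\xi\|\lesssim|t|^{-2k-1}$. The lemma follows from $V=A+\xi$.
\end{proof}

\subsection{Step 3: Coincidence of components}

In the case \eqref{expo}, take two of the $N/2$ edges on which $S=\phi(x+s)$ with $s>0$. In the case \eqref{alg}, take two of the edges with $y_j^\infty=y_-$, and put $s=0$. The difference $w$ of the corresponding components of $e^{-i(t+\theta_0)}\Psi$ belongs to $H_0^1(\R^+)$ and solves
\begin{equation}\label{weq}
w_t=-iL_sw+i\mathcal T(t)w,\qquad L_s=-\partial_x^2+1-f'(\phi(x+s)).
\end{equation}
Here $\mathcal T$ is the average of $f'-f'(\phi(x+s))$ over the segment between the two components. The group $e^{-itL_s}$ preserves $\la L_sw,w\ra$ and the form $\la i\cdot,\cdot\ra$. Consequently, if $L_s$ is coercive, the group is uniformly bounded in $H_0^1$, in $H^{-1}$ by duality, and in $L^2$ by interpolation.

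Let $s>0$. The function $-\phi'(x+s)$ is positive on $[0,\infty)$ and solves $L_su=0$. So the Dirichlet operator $L_s$ is coercive on real functions, and all the more on imaginary ones. By \eqref{expo} and \eqref{pt}, $\|\mathcal T\|_{L^\infty}$ is integrable at $-\infty$. Since $w\to0$ there, Duhamel's formula and Gronwall's inequality give $w=0$ for large $-t$.

Let $s=0$. By \eqref{pt} and Lemma \ref{Lpoint} with $k$ large, $\|\mathcal T\|_{L^\infty}\lesssim t^{-2}$. Decompose
\[
w=-\alpha\phi'+\tfrac i2\beta x\phi+w^\perp,\qquad\alpha=\tfrac4m\la w,x\phi\ra,\quad\beta=-\tfrac8m\la w,i\phi'\ra .
\]
The group preserves the subspace $\alpha=\beta=0$. On this subspace $L_0$ is coercive, by \eqref{coer} applied to $(w^\perp,-w^\perp,0,\dots,0)$. The preceding duality argument, applied to the group composed with the projection $w\mapsto w^\perp$, shows that it is uniformly bounded there in $L^2$. By \eqref{alg}, the quantity
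\[
J(t)=\sup_{t'\le t}(t')^2\|w(t')\|_{L^2}
\]
is finite. From \eqref{weq} we get $\dot\alpha=\beta+O(t^{-4}J)$ and $\dot\beta=-\frac8m\la\mathcal Tw,\phi'\ra$. Integration from $-\infty$ gives
\[
|\beta|+\|w^\perp\|_{L^2}\lesssim|t|^{-3}J .
\]
By \eqref{Test} and \eqref{alg}, $\la\mathcal T\phi',\phi'\ra=(p^2y_-+o(1))t^{-2}$. Therefore
\[
\dot\beta=-k_0t^{-2}\alpha+o(t^{-4})J,\qquad k_0=-2\nu y_->0 .
\]
Since $t<0$,
\[
\frac d{dt}\big(k_0\alpha^2+t^2\beta^2\big)=2t\beta^2+o(|t|^{-5})J^2\le o(|t|^{-5})J^2 .
\]
As $J$ is nondecreasing, integration from $-\infty$ gives $|\alpha|\le o(t^{-2})J$. Hence $J(t)\le\frac12J(t)$, and $w=0$ for large $-t$.

\begin{proof}[Proof of Theorem \ref{T3}]
Components that coincide at one time coincide at all times, by uniqueness. This proves the alternative (i) or (ii). Take any labeling of the edges and any $K\le N/2$ for which $\Psi\in X_K$. Since $P$ vanishes on $\mathcal S$, we have $P(\Psi(t))\to0$ as $t\to-\infty$. If $P$ vanished identically, $\Psi_0$ would be of line type by Lemma \ref{LP}. The case of equality in \eqref{line} would then give $\Psi_0\in\mathcal S$, which is excluded. By monotonicity,
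\begin{equation}\label{Ppos}
\sup_tP(\Psi(t))>0 .
\end{equation}
Thus \eqref{below} holds at some time for some $d>0$, and Theorem \ref{T2} applies.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Call a solution in $\Sigma$ \emph{exiting} if $\dist(\Psi(0))<\epsilon_1$, if $\dist(\Psi(T))=\epsilon_1$ at a first time $T>0$, and, for even $N$, if $E(\Psi)\le E(\Phi)$.

\begin{lemma}\label{Lcomp}
Let $\epsilon_1$ be small. If $\Psi_n$ are exiting solutions with exit times $T_n$ and $\dist(\Psi_n(0))\to0$, then a subsequence of $\Psi_n(T_n)$ converges in $H^1_\Gamma$ to a datum satisfying the hypotheses of Theorem \ref{T3}.
\end{lemma}

\begin{proof}
By continuous dependence, $T_n\to\infty$. Along a subsequence, $\Psi_n(T_n)\rightharpoonup\Xi_0$ and $\|\Psi_n(T_n)-\Xi_0\|^2\to\varepsilon\le\epsilon_1^2$. By weak continuity, the solution $\Xi$ with datum $\Xi_0$ satisfies $\dist(\Xi(t))\le\epsilon_1$ for $t\le0$.

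We have $\Lambda(\Psi_n)\to\Lambda(\Phi)$, and $\Lambda(U)\ge\frac12\|U\|^2$ for small $U$. The Brezis--Lieb lemma gives
\[
\Lambda(\Xi_0)\le\Lambda(\Phi)-\varepsilon/2,\qquad Q(\Xi_0)=(1-s)Q(\Phi),\quad 0\le s\lesssim\varepsilon .
\]
Hence $E(\Xi_0)\le(1-s/\kappa)E(\Phi)-\varepsilon/2$. The scaling \eqref{scaling}, with a suitable $\mu=1+O(\varepsilon)$, maps $\Xi$ into $\Sigma$ and multiplies the energy by $(1-s)^{-1/\kappa}$. The rescaled solution has energy at most $E(\Phi)-\varepsilon/2+O(\varepsilon^2)$, and it stays within $C\epsilon_1\le\epsilon_0$ of the orbit of $\Phi$ for all $t\le0$. By Theorem \ref{T1}, $\varepsilon=0$. So the convergence is strong, $\Xi_0\in\Sigma$, $E(\Xi_0)=E(\Phi)$, and $\dist(\Xi_0)=\epsilon_1$.

For odd $N$ this already gives $\Xi_0\notin\mathcal S$. For even $N$, Lemma \ref{LG} applies to $\Psi_n$ on $[0,T_n]$. Integrating $|\frac d{dt}r^{3/2}|\lesssim\dot G$, we get $|b(T_n)|\ge G(T_n)\gtrsim\epsilon_1^{3/2}$ for large $n$. Since $b=0$ on $\mathcal S$, again $\Xi_0\notin\mathcal S$.
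\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mathcal K$ be the set of all limits obtained in Lemma \ref{Lcomp}. It is compact, by that lemma and a diagonal argument. By Theorem \ref{T3}, it is covered by the finitely many closed spaces obtained from the $X_K$ by relabeling the edges. On the intersection of $\mathcal K$ with each of them, $\sup_tP(\Xi(t))$ is a lower semicontinuous function of the datum, and it is positive by \eqref{Ppos}. Hence it has a positive lower bound, and Theorem \ref{T2} applies to all solutions starting in $\mathcal K$ with one value of $d$. Let $\ell$ be the corresponding length.

Suppose that the theorem fails for some $R$. Then there are exiting solutions $\Psi_n$ with $\dist(\Psi_n(0))\to0$ which violate the second alternative. Along a subsequence, $\Psi_n(T_n)\to\Xi_0\in\mathcal K$. At some time $t>0$, the solution $\Xi$ satisfies \eqref{window} with $y(t)\ge R$. By continuous dependence, $\Psi_n(T_n+t)$ has mass greater than $m$ on the same interval for large $n$, a contradiction. The last assertion follows from Theorem \ref{T1}.
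\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Apply Lemma \ref{Lcomp} to the data $\Psi_0^\delta$ with $\delta\to0$. The limit lies in $X_1$. No shifted state with $s\neq0$ lies in $X_1$, so case (i) of Theorem \ref{T3} holds. By \eqref{Ppos}, Theorem \ref{T2} applies with $K=1$.
\end{proof}

\end{document}
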